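# A short proof of the extensive adiabatic invariant theorem for the Klein–Gordon chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giorgilli, Paleari and Penati proved that the weakly coupled Klein–Gordon chain has an extensive adiabatic invariant, with Gibbs-measure estimates uniform in the length of the chain. We give a short, self-contained proof of their theorem, for the same invariant. A closed formula containing one matrix logarithm replaces the recursive normal form estimates. Two integrations by parts and a sign symmetry replace the decay of correlations. The constants are explicit, and the stretched-exponential time scale improves from $\exp(c\beta^{1/3})$ to $\exp(c\beta^{1/2})$ when the coupling is $O(\beta^{-1/2})$.

## 1. Introduction

### Setting

For $a\ge0$ and $j\in\mathbb Z/N\mathbb Z$, let

$$
H=\tfrac12|y|^2+U(x),\qquad U(x)=\sum_j\Big[\tfrac12x_j^2+\tfrac a2(x_j-x_{j-1})^2+\tfrac14x_j^4\Big].
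$$

The energy levels are compact, so the flow $\phi^t$ is complete. It preserves the Gibbs measure $\mathbb P\propto e^{-\beta H}dx\,dy$. We write $\langle\cdot\rangle$, $\|\cdot\|_2$ and $\sigma^2[\cdot]$ for the mean, the $L^2$ norm and the variance under $\mathbb P$.

Let $\tau$ be the cyclic shift. A polynomial is *extensive* if it has the form $\Phi=\sum_j\tau^j\varphi$. Put

$$
\Delta_t\Phi=\Phi\circ\phi^t-\Phi,\qquad
\overline{\Delta_t\Phi}=\frac1t\int_0^t\Delta_s\Phi\,ds,\qquad
\sigma_t^2[\Phi]=\frac1t\int_0^t(\Delta_s\Phi)^2ds-\big(\overline{\Delta_t\Phi}\big)^2 .
$$

For $t,\delta>0$, adiabatic invariance is measured by three probabilities:

$$
p_1=\mathbb P\big(|\Delta_t\Phi|\ge\delta\sigma[\Phi]\big),\quad
p_2=\mathbb P\big(|\overline{\Delta_t\Phi}|\ge\delta\sigma[\Phi]\big),\quad
p_3=\mathbb P\big(\sigma_t^2[\Phi]\ge\delta\sigma^2[\Phi]\big).
$$

### Known results

Carati [2] introduced $L^2$ estimates as a way to make averaging uniform in $N$. For the Klein–Gordon chain, a first-order invariant was constructed in [7]. Carati and Maiocchi [3] constructed an invariant, uncorrelated with $H$, that is controlled for times $\exp\big(c(a+\beta^{-1})^{-1/4}\big)$.

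The best time scales known to me are due to Giorgilli, Paleari and Penati [8]. They use a normal form of order $r$ to define an extensive polynomial $\Phi^{(r)}$, truncated at degree $2r+2$. We recall its definition in Section 4.

Their statement involves $\mu=a/(1+2a)$ and two positive quantities $\mu_*,\beta^*$ that depend only on $a$. All we need to know about these is that, as $a\to0$, one has $\mu_*=O(\sqrt a)$ and $\beta^*\ge b$ for a constant $b>0$.

**Theorem A** ([8, Theorem 5.1], arXiv version). *There are positive constants $a_0,\beta_0,K$, independent of $N$, with the following property. Let $0<a<a_0$ and $\beta\ge\beta_0$, and consider either of two cases.*

* **(HD1)** *$1\le r<\mu_*/(2\mu)$, $\ 0<\nu\le1$ and $\beta^\nu\ge\beta^*r^3$. Set $\bar t=\beta^{\,r(1-\nu)+1-\nu/2}$.*
* **(HD2)** *$64e\beta^*\le\beta<e\beta^*(\mu_*/\mu)^3$. Set $\kappa=\frac32\big(\beta/(e\beta^*)\big)^{1/3}$, $\ r=\lfloor\kappa/3\rfloor$ and $\bar t=\kappa^{9/2}e^{\kappa/2}/\beta$.*

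*Then for $\Phi=\Phi^{(r)}$ and all $t,\delta>0$,*

$$
p_1\le\frac{12K}{\delta^2}\Big(\frac t{\bar t}\Big)^2,\qquad
p_2\le\frac{3K}{\delta^2}\Big(\frac t{\bar t}\Big)^2,\qquad
p_3\le\frac{4K}{\delta}\Big(\frac t{\bar t}\Big)^2 .
$$

Theorems 1.1 and 1.2 of [8] are special cases, with $\delta=\beta^{-1/2}$. They give the time scale $\beta^{c/\sqrt a}$ for fixed $a$, and $\exp(c\beta^{1/3})$ for $a=O(\beta^{-2/3})$. The journal version of [8] improves the first of these to $\beta^{c/a}$. Huveneers and Lukkarinen [9] later interpreted the invariant as a dressed phonon number and constructed it, again by normal forms, up to an order proportional to $1/a$.

### What is new

**Theorem 1.** *Let $C=3200$, let $N,r\ge1$ be integers, and let $0\le a\le 1/(C(r+1))$. Formula (6) below defines a real extensive polynomial $\Phi$ of degree at most $2r+2$, independent of $\beta$. For every $\beta\ge C(r+1)^2$ it satisfies*

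$$
\sigma^2[\Phi]\ge\frac N{8\beta^2},\qquad
\|\dot\Phi\|_2\le\frac{\sigma[\Phi]}T,\qquad\text{where}\quad
T=\Big(\frac{\beta}{C(r+1)^2}\Big)^{r+1}.
\tag{1}
$$

*Consequently, for all $t,\delta>0$,*

$$
p_1\le\frac1{\delta^2}\Big(\frac tT\Big)^2,\qquad
p_2\le\frac1{4\delta^2}\Big(\frac tT\Big)^2,\qquad
p_3\le\frac1{3\delta}\Big(\frac tT\Big)^2 .
\tag{2}
$$

Sections 2 and 3 prove Theorem 1. Section 4 shows that $\Phi^{(r)}$ is a constant multiple of $\Phi$ and deduces Theorem A in full.

Two choices of $r$ show what Theorem 1 gives.

* For fixed $0<a\le1/(2C)$ and $\beta\ge1/(Ca^2)$, take $r+1=\lfloor1/(Ca)\rfloor$. Then $T\ge(Ca^2\beta)^{\lfloor1/(Ca)\rfloor}$. This is the scale $\beta^{c/a}$ of the journal version.
* If $\epsilon=a+\beta^{-1/2}\le1/(2C)$, take $r+1=\lfloor1/(C\epsilon)\rfloor$. Then
$$T\ge C^{r+1}\ge\exp\Big(\frac1{800\,(a+\beta^{-1/2})}\Big).$$
This improves both the exponent and the range of couplings in (HD2).

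The main contribution is the proof. The proof in [8] uses a linear normalization, a calculus of exponentially decaying interactions, recursive estimates for Lie transforms, bounds on partition functions, and decay of correlations. None of these is needed here, and we use no estimate from earlier papers.

Several ideas are borrowed.

* Defining the invariant as the action $\oint y\,dx$ of an approximate circle symmetry is due to Kruskal [10]; see also [1]. Modulated Fourier expansions [5] use a related mechanism.
* Taking the logarithm of a near-identity period map underlies stroboscopic averaging [4] and discrete averaging [6].
* Measuring an extensive polynomial by the coefficients of its seed $\varphi$ comes from [7, 8].
* The use of oddness in the momenta comes from [3]. The passage from (1) to (2) is as in [2, 8].

What shortens the argument is to take the logarithm of a *matrix*, acting on truncated polynomials, in a norm in which the whole perturbation is small uniformly in $N$.

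## 2. The invariant

Fix

$$
n=2r+2\ge4,\qquad \rho^2=\frac1{400n}.
$$

The hypothesis on $a$ then reads $4a\le\rho^2$.

### The norm

Put $u_j=x_j-iy_j$. A *monomial* always means a monomial in the variables $u_j,\bar u_j$. For a polynomial $f=\sum_mc_mm$, define

$$
\|f\|=\sum_m|c_m|\,\rho^{\deg m}.
$$

Then $\|fg\|\le\|f\|\|g\|$ and $\|x_j\|=\|y_j\|=\rho$.

Let $\mathcal A$ be the finite-dimensional algebra of complex polynomials modulo terms of degree greater than $n$. We identify its elements with polynomials of degree at most $n$. The norm remains submultiplicative on $\mathcal A$, and we use the same symbol for the operator norm.

Differentiation along the flow is the derivation $L=L_0+V$, where

$$
L_0=\sum_j(y_j\partial_{x_j}-x_j\partial_{y_j}),\qquad
V=\sum_j\big(a(x_{j+1}-2x_j+x_{j-1})-x_j^3\big)\partial_{y_j}.
$$

These operators never lower the degree, so they act on $\mathcal A$. For the rest of this section all operators and identities are on $\mathcal A$.

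Both $\|Vu_j\|$ and $\|V\bar u_j\|$ are at most $4a\rho+\rho^3\le2\rho^3$. A monomial has at most $n$ factors, so the Leibniz rule gives

$$
\|V\|\le2n\rho^2=\tfrac1{200}. \tag{3}
$$

Since $L_0u_j=iu_j$ and $L_0\bar u_j=-i\bar u_j$, the operator $e^{\theta L_0}$ multiplies each monomial by a phase. It is therefore an isometry, and $e^{2\pi L_0}=1$. For any operator $E$ and any $\theta\ge0$, the $k$-th term of the Duhamel series for $e^{\theta(L_0+E)}$ has norm at most $(\theta\|E\|)^k/k!$. Hence

$$
\|e^{\theta(L_0+E)}-e^{\theta L_0}\|\le e^{\theta\|E\|}-1. \tag{4}
$$

### The formula

By (3) and (4), the operator $Q=e^{2\pi L}-1$ satisfies $\|Q\|\le e^{\pi/100}-1<\frac1{30}$. Using the power series of the logarithm, define

$$
S=\frac1{2\pi}\log(1+Q),\qquad D=L-S,\qquad P=\frac1{2\pi}\int_0^{2\pi}e^{\theta D}\,d\theta .
$$

These operators are functions of $L$, so they commute with $L$ and with each other. Therefore $e^{2\pi D}=e^{2\pi L}e^{-2\pi S}=1$, and so $PD=0$. Moreover,

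$$
\|S\|\le\frac1{2\pi\cdot29}<\frac1{180},\qquad \|D-L_0\|\le\|V\|+\|S\|<\frac1{90}. \tag{5}
$$

Our invariant is

$$
\boxed{\ \Phi=P\Big(\sum_jy_j\,Dx_j\Big).\ } \tag{6}
$$

Since $L$ is real and commutes with $\tau$, the polynomial $\Phi$ is real, and $\Phi=\sum_j\tau^j\varphi$ with $\varphi=P(y_0\,Dx_0)$.

**Lemma 2.** *$L\Phi=0$ in $\mathcal A$.*

*Proof.* We first check that $D$ is a derivation. Let $M:\mathcal A\otimes\mathcal A\to\mathcal A$ be multiplication, and put $Q_1=Q\otimes1$ and $Q_2=1\otimes Q$. These two operators commute, and have norm less than $\frac1{30}$ in the weighted $\ell^1$ norm on $\mathcal A\otimes\mathcal A$.

Because $L$ is a derivation, $1+Q=e^{2\pi L}$ preserves products. This says that $QM=M(Q_1+Q_2+Q_1Q_2)$. Taking powers and summing the absolutely convergent logarithmic series, we get

$$
\log(1+Q)\,M=M\log\big((1+Q_1)(1+Q_2)\big)=M\big(\log(1+Q_1)+\log(1+Q_2)\big).
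$$

This is the Leibniz rule for $S$. Hence $D=L-S$ is a derivation.

Now $Lx_j=y_j$ and $Ly_j=-\partial_jU$, and $L$ commutes with $D$ and $P$. Therefore

$$
L\Phi=P\sum_j\big(y_j\,Dy_j-\partial_jU\,Dx_j\big)=PD\big(\tfrac12|y|^2-U\big)=0.\qquad\square
$$

**Lemma 3.** *The polynomial $\varphi$ is even in $y$ and contains only the degrees $2,4,\dots,n$. Moreover,*

$$
\varphi=\tfrac12(x_0^2+y_0^2)+g,\qquad\|g\|\le\rho^2/8. \tag{7}
$$

*Proof.* The operator $L$ preserves the parity of the degree and never lowers the degree. The same then holds for $D$ and $P$, which proves the claim about degrees.

Let $Jf(x,y)=f(x,-y)$. From $JLJ=-L$ we get $J(1+Q)J=(1+Q)^{-1}$, hence $JSJ=-S$ and $JDJ=-D$. Since $e^{\theta D}$ is $2\pi$-periodic, $JPJ=P$. It follows that $J\varphi=\varphi$.

Let $P_0$ be the average of $e^{\theta L_0}$ over $[0,2\pi]$, so that $P_0(y_0^2)=\frac12(x_0^2+y_0^2)$. By (4) and (5), $\|P-P_0\|\le e^{\pi/45}-1<\frac1{12}$. In particular $\|P\|\le2$. Since $L_0x_0=y_0$,

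$$
g=(P-P_0)(y_0^2)+P\big(y_0\,(D-L_0)x_0\big),
$$

and so $\|g\|\le(\frac1{12}+\frac2{90})\rho^2\le\rho^2/8$. $\square$

## 3. Gibbs estimates

From now on $\Phi$ and $\varphi$ are ordinary polynomial functions. Under $\mathbb P$, the $y_j$ are independent centred Gaussians of variance $1/\beta$, and they are independent of $x$. Put $w=2/(\beta\rho^2)$. Then

$$
nw=\frac{C(r+1)^2}\beta\le1,\qquad (nw)^{n/2}=\frac1T .
$$

**Lemma 4.** *Every monomial $m$ of degree $2s$ satisfies $\langle|m|\rangle\le s!\,(2/\beta)^s$.*

*Proof.* Odd powers are increasing functions, so for $k\ge1$,

$$
\sum_jx_j^{2k-1}\partial_jU=\sum_j\Big[x_j^{2k}+x_j^{2k+2}+a\,(x_j^{2k-1}-x_{j-1}^{2k-1})(x_j-x_{j-1})\Big]\ge\sum_jx_j^{2k}.
$$

Integration by parts gives $\beta\langle x_j^{2k-1}\partial_jU\rangle=(2k-1)\langle x_j^{2k-2}\rangle$. By shift invariance,

$$
\langle x_0^{2k}\rangle\le\frac{2k-1}\beta\,\langle x_0^{2k-2}\rangle .
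$$

Thus the even moments of $x_0$ are at most those of a centred Gaussian $\xi$ of variance $1/\beta$, which we take independent of $y_0$. Hölder's inequality and the binomial theorem now give

$$
\langle|m|\rangle\le\langle(x_0^2+y_0^2)^s\rangle\le\mathbb E(\xi^2+y_0^2)^s=s!\,(2/\beta)^s.\qquad\square
$$

### Proof of Theorem 1

**Step 1: the variance.** Let $W=\sum_j(\beta y_j^2-1)$. Then $\langle W\rangle=0$ and $\langle W^2\rangle=2N$. Gaussian integration by parts gives $\langle Wf\rangle=\langle y\cdot\nabla_yf\rangle$ for every polynomial $f$. So the first term of (7) contributes $1/\beta$ to $\langle W\varphi\rangle$.

Since $|y_j|\le|u_j|$, a monomial $m$ of degree $2s$ satisfies $|y\cdot\nabla_ym|\le2s|m|$. By Lemmas 3 and 4,

$$
|\langle Wg\rangle|\le\|g\|\max_{1\le s\le n/2}2s\cdot s!\,w^s\le2w\|g\|\le\frac1{2\beta}.
$$

Here we used $s\cdot s!\le(2s)^{s-1}\le n^{s-1}$ and $nw\le1$. Hence $\langle W\Phi\rangle=N\langle W\varphi\rangle\ge N/(2\beta)$. By the Cauchy–Schwarz inequality,

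$$
\sigma^2[\Phi]\ge\frac{\langle W\Phi\rangle^2}{\langle W^2\rangle}\ge\frac N{8\beta^2}.
$$

**Step 2: the time derivative.** By Lemma 2, $\dot\Phi$ has no terms of degree at most $n$. All that remains is the cubic force acting on the top-degree part of $\Phi$. If $g_n$ denotes the part of $g$ of degree $n$, then

$$
\dot\Phi=\sum_j\tau^j\psi,\qquad\psi=-\sum_kx_k^3\,\partial_{y_k}g_n .
$$

The polynomial $\psi=\sum_mc_mm$ is homogeneous of degree $\ell=n+2$. As in (3), $\|\psi\|\le n\rho^2\|g\|\le\rho^2/3200$. By Lemma 3, $\psi$ is odd in $y$. Since $Jm=\bar m$, it follows that $\psi=i\sum_mc_m\operatorname{Im}m$.

Suppose that $m$ and $\tau^jm$ have no site in common. Reversing the momenta at the sites of $m$ preserves $\mathbb P$, changes the sign of $\operatorname{Im}m$, and leaves $\tau^j\operatorname{Im}m$ unchanged. These two functions are therefore orthogonal. Since $m$ involves at most $\ell$ sites, this applies to all but at most $\ell^2$ values of $j$. By Lemma 4,

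$$
\Big\|\sum_j\tau^j\operatorname{Im}m\Big\|_2^2\le N\ell^2\langle|m|^2\rangle\le N\ell^2\,\ell!\,(2/\beta)^\ell .
$$

Summing over $m$ with the triangle inequality gives

$$
\|\dot\Phi\|_2\le\ell\sqrt{N\,\ell!}\;w^{\ell/2}\|\psi\|\le\frac{\sqrt N}\beta\cdot\frac{\ell\sqrt{\ell!}}{1600}\,w^{n/2}.
$$

As $\ell\ge6$, we have $\ell^2\,\ell!\le720\,\ell^{\,n-2}\le20\,\ell^{\,n}\le20e^2n^n<16^2n^n$. Together with Step 1, this yields

$$
\|\dot\Phi\|_2\le\frac{\sqrt N}{100\beta}\,(nw)^{n/2}\le\frac{\sigma[\Phi]}T .
$$

This proves (1).

**Step 3: the probabilities.** We have $\Delta_s\Phi=\int_0^s\dot\Phi\circ\phi^v\,dv$, and $\mathbb P$ is invariant. Therefore

$$
\|\Delta_t\Phi\|_2\le t\,\|\dot\Phi\|_2,\qquad
\|\overline{\Delta_t\Phi}\|_2\le\frac t2\,\|\dot\Phi\|_2,\qquad
\langle\sigma_t^2[\Phi]\rangle\le\frac1t\int_0^t\|\Delta_s\Phi\|_2^2\,ds\le\frac{t^2}3\,\|\dot\Phi\|_2^2 .
$$

Markov's inequality and (1) give (2). $\square$

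## 4. Deduction of Theorem A

Theorem A concerns a particular polynomial. This matters, because $H$ itself is a conserved extensive polynomial. We first identify $\Phi$ with $\Phi^{(r)}$, and then compare the parameters.

### The two invariants coincide

Write the quadratic part of $H$ as $H_2=\frac12(|y|^2+x\cdot Ax)$. The eigenvalues $\omega_k^2$ of $A$ lie in $[1,1+4a]$. The total action of the linear chain is

$$
I=\tfrac12\big(x\cdot A^{1/2}x+y\cdot A^{-1/2}y\big),
$$

and its Hamiltonian flow is $2\pi$-periodic.

The definition in [8, Section 4] is as follows. One takes a formal Lie transform $\mathcal T$. This is an automorphism of the algebra of formal power series that is tangent to the identity and preserves Poisson brackets. It is chosen so that

$$
H=\mathcal TZ+(\text{terms of degree}\ge n+2),\qquad\{Z,I\}=0. \tag{8}
$$

Then $\Phi^{(r)}$ is the truncation of $\Omega\,\mathcal TI$ at degree $n$, where $\Omega>0$ is the mean of the $\omega_k$.

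**Proposition 5.** *Let $a$ and $r$ be as in Theorem 1. For any $\mathcal T$ satisfying (8), we have $\Phi^{(r)}=\Omega\,\Phi$.*

*Proof.* Use the convention $L=\{\cdot,H\}$. Put $B=\{\cdot,I\}$ and $D'=\mathcal TB\mathcal T^{-1}$, acting on $\mathcal A$. Then $e^{2\pi D'}=1$. By (8), $L=\mathcal T\{\cdot,Z\}\mathcal T^{-1}$ on $\mathcal A$. So $D'$ commutes with $L$, and hence with $S$ and $D$. It follows that $e^{2\pi(D-D')}=1$. Thus $D-D'$ is diagonalizable, with eigenvalues in $i\mathbb Z$.

On the other hand, $L-D'$ is block triangular with respect to the degree, and its diagonal blocks are those of $\{\cdot,H_2-I\}$. Its eigenvalues are therefore sums of at most $n$ numbers $\pm i(\omega_k-1)$, and have modulus at most $2an\le\frac1{800}$. The operator $S$ commutes with $L-D'$ and has norm less than $\frac1{180}$. So all eigenvalues of $D-D'=(L-D')-S$ have modulus less than $1$. Hence $D=D'$.

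The formal coordinates $X=\mathcal T^{-1}x$, $Y=\mathcal T^{-1}y$ are canonical. By the Poincaré lemma, $Y\cdot dX=y\cdot dx+dG$ for some formal series $G$. Evaluating on the vector field $B$ gives

$$
Y\cdot BX=y\cdot A^{-1/2}y+BG .
$$

Let $P_B$ be the average of $e^{\theta B}$ over a period. It sends $y\cdot A^{-1/2}y$ to $I$ and $BG$ to $0$. Since $D=\mathcal TB\mathcal T^{-1}$, formula (6) becomes $\Phi=\mathcal TP_B(Y\cdot BX)=\mathcal TI$ in $\mathcal A$. $\square$

The same argument modulo terms of degree greater than $2$, with $\mathcal T=1$, shows that the quadratic part of $\Phi$ is $I$ throughout the range of Theorem 1. In particular, $\Phi$ is not a function of $H$ when $a>0$ and $N\ge2$.

### The parameters

We check the hypotheses of Theorem 1, taking $\beta_0\ge1$. In both cases of Theorem A,

$$
1\le r<\frac{\mu_*}{2\mu},\qquad\beta\ge b\,r^3 .
$$

For (HD1) this is immediate. For (HD2) it follows from $2\le r\le\kappa/3=\frac12(\beta/(e\beta^*))^{1/3}$. Hence

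$$
a(r+1)\le2ar<(1+2a)\mu_*,\qquad
\frac\beta{C(r+1)^2}\ge\frac\beta{4Cr^2}\ge\frac{b^{2/3}\beta^{1/3}}{4C}.
$$

Choose $a_0$ so small that the first bound is at most $1/C$. Choose $\beta_0$ so large that the second is at least $e^3$. Then Theorem 1 applies.

It remains to compare the time scales. In case (HD1) we have $\bar t=\beta^{r+1}(\beta^\nu)^{-(r+1/2)}$, so

$$
\frac{\bar t}T\le\frac{\big(C(r+1)^2\big)^{r+1}}{(b\,r^3)^{r+1/2}} .
$$

The right side tends to $0$ as $r\to\infty$, so it is bounded. In case (HD2) we have $T\ge e^{3(r+1)}\ge e^\kappa$. Thus $\bar t/T\le\kappa^{9/2}e^{-\kappa/2}$, which is also bounded.

So $(\bar t/T)^2\le12K$ for a constant $K$ that depends only on $b$. The probabilities $p_1,p_2,p_3$ do not change when $\Phi$ is multiplied by $\Omega$. Theorem A now follows from (2) and Proposition 5. $\square$

## 5. Two remarks

**Higher dimensions.** The dimension of the lattice entered only through the coefficient $4a$ in the proof of (3). On $(\mathbb Z/N\mathbb Z)^d$ with nearest-neighbour coupling, this coefficient becomes $4da$. Theorem 1 therefore holds there, with the same proof, when $da\le1/(C(r+1))$ and with $N^d$ in place of $N$ in (1). Such an extension is suggested in the introduction of [8].

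**Locality.** The proof never uses spatial decay of $\varphi$, but this decay follows from the formula. Let $a_r=1/(C(r+1))$. The seed $\varphi$ is analytic in complex $a$ with $|a|\le a_r$, and (7) holds on this disc. Each factor $a$ in $L$ extends the support by at most one lattice step. So the part of $g$ that involves a site at distance at least $k$ from $0$ vanishes to order at least $k$ at $a=0$. By the Schwarz lemma, its norm is at most $(|a|/a_r)^k\rho^2/8$, uniformly in $N$.
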